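\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\codepth}{\operatorname{codepth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
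\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{coro}[satz]{Corollary}
\newtheorem{definition}[satz]{Definition}
\newtheorem{remark}[satz]{Remark}
\newtheorem{question}[satz]{Question}
\newtheorem*{satzo}{Theorem}

\title{Endomorphism rings of local cohomology modules\\ beyond cohomological complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I$ be an ideal of height $h$ in a complete local ring $R$. Hellus and St\"uckrad proved that $\End_R(H^h_I(R))=R$ if all other modules $H^l_I(R)$ vanish. We allow these modules to be nonzero at every prime $\fp$ with $\edim R_\fp+h+2\le 2\depth R_\fp$. We show that the endomorphism rings of $H^h_I(R)$ and of its Matlis dual are then finite \'etale over $R$, and that their rank counts the connected components of a graph. As a consequence we obtain the same result for all ideals of all complete regular local rings, in any characteristic. The inequality is sharp: just outside it we find an isolated hypersurface singularity for which the endomorphism ring is not noetherian. This disproves a conjecture of Schenzel.
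\end{abstract}

\section{Introduction}

Let $(R,\fm)$ be a noetherian local ring, $I$ a proper ideal of height $h$, and $H:=H^h_I(R)$. We write $D$ for Matlis duality, $\edim$ for the embedding dimension, $R^{sh}$ for the strict henselization, and $\mu_M:R\to\End_R(M)$ for the homothety map of a module $M$.

Hellus and St\"uckrad \cite{HS} proved that $\mu_H$ and $\mu_{D(H)}$ are bijective if $R$ is complete and $H^l_I(R)=0$ for all $l\ne h$. The closest results without this vanishing are Schenzel's. For a complete regular local ring \emph{containing a field} he showed in \cite{S1}, using \cite{Zh}, that $\End_R(H)$ is free and that its rank is the number of connected components of a Hochster--Huneke graph. His proof uses finiteness properties of local cohomology that fail for ramified regular rings \cite{Ma1}. For Gorenstein rings of dimension $n$ he related the bijectivity of $\mu_H$ to the vanishing of $H^{n-1}_I(R)$ and $H^n_I(R)$ \cite{S2}. He also found that $\End_R(H)$ need not be finite over a Gorenstein ring $R$, and conjectured that it is always noetherian (\cite[Introduction and Problem 3.3]{S1}; see also \cite{S4}).

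Let $G(R,I)$ be the graph whose vertices are the primes $P\supseteq I$ of height $h$, two of them being joined if they lie in a common prime $\fp$ with $\depth R_\fp\le h+1$. For Cohen--Macaulay $R$ this is the Hochster--Huneke graph of $R/I$ \cite{HH94}. In section 3 we prove:

\begin{satzo}
Let $R$ be a noetherian complete local ring and $I$ a proper ideal of height $h$. Assume
\[
\edim R_\fp+h+2\le 2\depth R_\fp\quad\hbox{for every }\fp\in\bigcup_{l\ne h}\Supp H^l_I(R).\tag{$*$}
\]
Let $t$ be the number of connected components of $G(R^{sh},IR^{sh})$. Then:

(i) $\End_R(H)$ is a commutative finite \'etale $R$-algebra of rank $t$.

(ii) $\End_R(D(H))\cong\End_R(H)$.

(iii) $\mu_H$ is bijective $\iff$ $\mu_{D(H)}$ is bijective $\iff$ $t=1$.
\end{satzo}

The hypothesis of \cite{HS} says that the union in $(*)$ is empty. The theorem gives the same conclusions for every proper ideal of a complete regular local ring, ramified or not. It also gives them for a complete Cohen--Macaulay isolated singularity whenever $\dim R/I\ge\edim R-\dim R+2$ (corollary \ref{regular}).

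In section 4 we show that the constant $2$ on the left of $(*)$ cannot be lowered, for any positive height and any positive embedding codimension. If $(*)$ fails by one at a single prime, $\End_R(H)$ need not even be noetherian, so Schenzel's conjecture is false. We do not obtain a criterion for individual ideals outside this range.

The main tool is an extension theorem for formal sections (theorem \ref{key}). It contains the second vanishing theorem, whose ramified case was recently proved by Scheffelin \cite{Sch} by a different method, and it extends that theorem to singular rings. Over a field, results of this kind are due to Faltings \cite{Fa} and Huneke--Lyubeznik \cite{HL}, and we follow the classical reduction to the diagonal; for unramified rings compare \cite{Ba}. In mixed characteristic we build a substitute for the diagonal from the Witt vectors of the tilt of an absolute integral closure, and apply Bhatt's theorem \cite{Bh}. Perfectoid algebras also overcome ramification in the recent proofs of Serre's positivity conjecture \cite{OA,Ma2}, which we do not use. The device of embedding a normalization by adjoining variables, used in lemma \ref{onecomp}, appears in \cite[\S5]{Sch}.

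\section{Formal Sections}

We identify modules with their quasi-coherent sheaves.

\begin{definition}
Let $(T,\fn)$ be a noetherian local ring with punctured spectrum $U$, let $J$ be a proper ideal and $M$ a finitely generated module.

(i) Set $\codepth T:=\edim T-\depth T$.

(ii) Set $\Phi_J(M):=\varprojlim_j\Gamma(U,M/J^jM)$, and denote the restriction map $\varprojlim_jM/J^jM\to\Phi_J(M)$ by $\nu_{J,M}$.

(iii) For $\fq\in U\cap V(J)$, the image of $b\in\Phi_J(M)$ in the $\fq$-adic completion $\widehat{M_\fq}$ is called the expansion of $b$ at $\fq$.
\end{definition}

An element of $\Phi_J(M)$ is determined by its expansions at the closed points of $U\cap V(J)$, that is, at the primes $\fq\supseteq J$ with $\dim T/\fq=1$.

\begin{remark}\label{standard}\rm
We use the following standard facts.

(i) The kernel and cokernel of $\nu_{J,M}$ are $\varprojlim H^0_\fn(M/J^jM)$ and $\varprojlim H^1_\fn(M/J^jM)$. This follows from the Mittag-Leffler condition for the systems of finite length modules and of surjections that occur.

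(ii) If $\omega^\bullet$ is a normalized dualizing complex of $T$, then (see \cite{S3})
\[
\varprojlim H^i_\fn(M/J^jM)\cong D\bigl(H^{-i}_J(\RHom(M,\omega^\bullet))\bigr).
\]

(iii) Put $K^a(T):=H^{-a}(\omega^\bullet)$. Then $T$ is equidimensional and satisfies $(S_2)$ if and only if $\dim K^a(T)\le a-2$ for all $a<\dim T$. Here $\dim0=-\infty$.

(iv) If $T$ is regular, then $\dim T/(J+J')\ge\dim T/J+\dim T/J'-\dim T$ for proper ideals $J,J'$ \cite[Chapter V]{Se}.
\end{remark}

\begin{remark}\label{perfectoid}\rm
Let $(A,\fn)$ be a complete local domain whose residue field $k$ is algebraically closed of characteristic $p$. Let $\cB$ be the $p$-adic completion of its absolute integral closure $A^+$.

(i) $H^i_\fn(\cB)=H^i_\fn(A^+)=0$ for $i<\dim A$. This is \cite{HH92} if $pA=0$, and \cite[Theorem 5.1]{Bh} otherwise.

(ii) $\cB$ is perfectoid. Its tilt $\cB^\flat=\varprojlim_{a\mapsto a^p}\cB/p$ is local with residue field $k$. Thus there are natural surjections
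\[
\theta:W(\cB^\flat)\to\cB,\qquad\epsilon:W(\cB^\flat)\to W(k).
\]
If $\xi\in\ker\theta$ and $\epsilon(\xi)$ is $p$ times a unit, then $\xi$ is a nonzerodivisor and generates $\ker\theta$ \cite[Lemma 3.10, Remark 3.11]{BMS}. Part (ii) also holds for the ring of integers of a complete algebraically closed nonarchimedean field with residue field $k$.
\end{remark}

Two lemmata prepare the proof of theorem \ref{key}.

\begin{lemma}\label{constant}
Let $S$ be a noetherian ring, $M$ a finitely generated $S$-module, $\fQ$ a prime of $S[[s]]$ and $\fq=\fQ\cap S$. Suppose that $g\in M[[s]]$ and $\beta\in\widehat{M_\fq}$ have the same image in the completion of $M[[s]]_\fQ$. Then $\beta=g(0)$ in $\widehat{M_\fq}$.
\end{lemma}
{\it Proof.} For $i\ge1$ the Hasse derivative $\partial^{(i)}$ with respect to $s$ acts on $M[[s]]_\fQ$. It kills the image of $M_\fq$ and lowers the $\fQ$-adic order by at most $i$. Modulo any power of $\fQ$, the element $g$ is congruent to an element of $M_\fq$. Hence $\partial^{(i)}g=0$ in $M[[s]]_\fQ$, by Krull's intersection theorem.

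Put $M_0=\ker(M\to M_\fq)$. The associated primes of $(M/M_0)[[s]]$ have the form $\fa S[[s]]$ with $\fa\subseteq\fq$, so this module embeds into its localization at $\fQ$. Therefore $\partial^{(i)}g\in M_0[[s]]$, and the coefficient of $s^i$ in $g$ lies in $M_0$. One element of $S\setminus\fq$ kills $M_0$, so $g=g(0)$ in $M[[s]]_\fQ$. The claim follows because the completion of $S[[s]]_\fQ$ is faithfully flat over $\widehat{S_\fq}$.\hfill$\square$

\begin{lemma}\label{diagonal}
Let $(S,\fn,k)$ be a complete regular local ring with $k$ algebraically closed. Let $Q$ be a prime and $M$ a finitely generated module with $\pd M\le\dim S/Q-2$. There are an $S$-algebra $\cO$, an ideal $\Delta\supseteq Q\cO$ and an $S$-algebra map $\epsilon:\cO\to S$ with $\epsilon(\Delta)\subseteq\fn$, such that:

(i) For every $b\in\Phi_Q(M)$ some $\tilde b\in\varprojlim M\otimes_S\cO/\Delta^j$ has the same image as $b$ in $\varprojlim\Gamma(U,M\otimes_S\cO/\Delta^j)$.

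(ii) For every closed point $\fq$ of $U\cap V(Q)$ there are a prime $\fQ$ of $S[[s]]$ over $\fq$ and an $S$-linear map $\lambda:\cO\to S[[s]]$ with
\[
\lambda(1)=1,\qquad\lambda(\Delta^j)\subseteq\fQ^j\hbox{ for all }j,\qquad\lambda(a)|_{s=0}=\epsilon(a)\hbox{ for all }a\in\cO.
\]
\end{lemma}
{\it Proof.} Put $N=\dim S$ and $d=\dim S/Q$, and let $x=x_1,\dots,x_N$ generate $\fn$. In (ii), let $V$ denote the normalization of $S/\fq$. It is a complete discrete valuation ring with residue field $k$.

\medskip
{\it Case 1: $S$ contains a field.} Then $S=k[[x]]$. Let $A$ be the normalization of $S/Q$ and $\bar x_i\in A$ the image of $x_i$. Set
\[
\cO=A[[x]],\qquad\Delta=(x_1-\bar x_1,\dots,x_N-\bar x_N),
\]
and let $\epsilon$ be induced by $A\to k$. Note that $\cO/\Delta=A$.

(i) The normalized dualizing complex $\omega^\bullet$ of $\cO$ has the $S$-flat cohomology modules $K^a(A)[[x]]$ in degrees $-a-N$, for $a\le d$. So the complex
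\[
\RHom_\cO(M\otimes_S\cO,\omega^\bullet)=\RHom_S(M,S)\otimes^L_S\omega^\bullet
\]
is an iterated extension of the modules
\[
L_{a,c}=\Ext^c_S(M,S)\otimes_SK^a(A)[[x]],\qquad c\le d-2,
\]
placed in degrees $c-a-N$. Suppose $H^q_\Delta(L_{a,c})\ne0$. If $a=d$, we use $q\le N$, which holds because $\Delta$ has $N$ generators. If $a<d$, we use $q\le\dim L_{a,c}\le(N-c)+(a-2)$, which holds because $A$ is normal. In both cases $q+c-a-N\le-2$. By remark \ref{standard} (i) and (ii), $\nu_{\Delta,M\otimes\cO}$ is bijective. Since $\cO/\Delta$ is finite over $S$, this proves (i).

(ii) Write $V=k[[s]]$ and extend $S/Q\to V$ to $A\to V$. Let $\lambda$ be the induced ring map $A[[x]]\to V[[x]]=S[[s]]$, and let $\fQ$ be the kernel of the natural map $S[[s]]\to V$.

\medskip
{\it Case 2: $S$ has mixed characteristic.} Put $W=W(k)$ and $\tilde S=W[[x]]$. Then $S=\tilde S/(f)$ with $f\equiv p$ modulo $(x)$. Apply remark \ref{perfectoid} to $A=S/Q$, and put $\bA=W(\cB^\flat)$.

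Choosing compatible $p$-power roots of the images of the $x_i$ in $A^+$ extends $\tilde S\to\cB$ to $\tilde S_\infty=\bigcup_nW[[x^{1/p^n}]]$. The ring $\tilde S_\infty/p$ is perfect, and its ring of Witt vectors is the $p$-adic completion of $\tilde S_\infty$. By functoriality we get a $W$-algebra map $\sigma:\tilde S\to\bA$ such that $\theta\sigma$ is the given map $\tilde S\to\cB$. Moreover $\sigma(x_i)=[x_i^\flat]$, with $x_i^\flat$ in the maximal ideal of $\cB^\flat$. Thus $\epsilon\sigma$ is evaluation at $x=0$. Hence $\xi:=\sigma(f)$ is a nonzerodivisor that generates $\ker\theta$.

Take new variables $y=y_1,\dots,y_N$. Define $\tau:\tilde S\to\bA[[y]]$ by expanding $u(x+y)\in\tilde S[[y]]$, for $u\in\tilde S$, and applying $\sigma$ to the coefficients. Set
\[
\cO=\bA[[y]]/(\tau(f)),\qquad\Delta=(y)\cO.
\]
This is an $S$-algebra through $\tau$. The constant term $\xi$ of $\tau(f)$ is a nonzerodivisor, so
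\[
\bigoplus_j\Delta^j/\Delta^{j+1}=(\bA/\xi)[y]=\cB[y],
\]
with $S$ acting through $S\to A\to\cB$. In particular $Q\cO\subseteq\Delta$. The map $\epsilon:\bA\to W$, together with $y_i\mapsto x_i$, defines $\epsilon:\bA[[y]]\to\tilde S$. By Taylor's formula $\epsilon\tau$ is the identity. So we obtain an $S$-algebra map $\epsilon:\cO\to S$ with $\epsilon(\Delta)\subseteq\fn$.

(i) By remark \ref{perfectoid} (i), $H^i_\fn(\cO/\Delta^j)=0$ for $i<d$. Let $F$ be a finite free resolution of $M$ of length at most $d-2$. Then the hypercohomology $H^i_\fn(F\otimes\cO/\Delta^j)$ vanishes for $i\le1$. Consequently
\[
M\otimes\cO/\Delta^j=H^0(F\otimes\cO/\Delta^j)\longrightarrow H^0(U,F\otimes\cO/\Delta^j)
\]
is bijective. By Artin--Rees, the inverse systems $\{\Tor^S_i(M,S/Q^j)\}_j$ are pro-zero for $i>0$. Hence $\Phi_Q(M)=\varprojlim H^0(U,F\otimes S/Q^j)$. The maps $S/Q^j\to\cO/\Delta^j$ now carry $b$ to the required $\tilde b$.

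(ii) Let $\pi$ be a uniformizer of $V$, and let $\cV$ be the $\pi$-adic completion of $V^+$. Extend $A\to V$ to $A^+\to\cV$. This induces $\bA\to\bA':=W(\cV^\flat)$, compatibly with $\theta$ and $\epsilon$. Choose compatible $p$-power roots of $\pi$, giving $\pi^\flat\in\cV^\flat$. The ring $\bA'$ is $(p,[\pi^\flat])$-adically complete. We make it an algebra over $\fS=W[[s]]$ by $s\mapsto[\pi^\flat]$.

The map $\theta$ sends $\fS$ onto $V$. The kernel of $\fS\to V$ is a principal ideal $(E)$, and $E(0)$ is $p$ times a unit because $\fS/(E,s)=k$. Therefore $E$ generates $\ker(\theta:\bA'\to\cV)$.

The sequence $p,s$ is regular on $\bA'$. So $\bA'$ is the $(p,s)$-adic completion of the free $\fS$-module on any lift of a $k$-basis of $\bA'/(p,s)=\cV^\flat/\pi^\flat$. Choose a lift consisting of $1$ and elements of $\ker\epsilon$, and let $\ell:\bA'\to\fS$ be the coefficient of $1$. Then $\ell$ is $\fS$-linear, $\ell(1)=1$, and $\ell(a)|_{s=0}=\epsilon(a)$. Applied to coefficients, $\ell$ gives an $\fS[[x]]$-linear map
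\[
\ell:\bA'[[x]]\to\fS[[x]]=\tilde S[[s]].
\]

Let $z_i\in\bA'$ be the image of $[x_i^\flat]$. It is topologically nilpotent, so the substitution $y_i\mapsto x_i-z_i$ defines a ring map $\kappa:\bA[[y]]\to\bA'[[x]]$. The composite $\kappa\tau$ fixes $W$ and the $x_i$. As $\bA'[[x]]$ is $(x)$-adically separated, $\kappa\tau$ is the inclusion of $\tilde S$. Thus $\ell\kappa$ is $\tilde S$-linear and induces an $S$-linear map $\lambda:\cO\to S[[s]]$ with $\lambda(1)=1$. Since $\epsilon(z_i)=0$, we have $\lambda(a)|_{s=0}=\epsilon(a)$.

Finally let $\tilde\fQ$ be the kernel of the map $\tilde S[[s]]\to V$ with $s\mapsto\pi$, and put $\fQ=\tilde\fQ/(f)$. Choose $w_i\in\fS$ with the same image in $V$ as $x_i$. Then $x_i-w_i\in\tilde\fQ$ and $w_i-z_i\in E\bA'$, and $E\in\tilde\fQ$. So $\kappa(y_i)\in\tilde\fQ\bA'[[x]]$. The linearity of $\ell$ gives $\lambda(\Delta^j)\subseteq\fQ^j$.\hfill$\square$

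\begin{satz}\label{key}
Let $(S,\fn)$ be a complete regular local ring with algebraically closed residue field. Let $M$ be a finitely generated module with $\pd M\le e$, and $J$ a proper ideal. Assume that every irreducible component of $V(J)$ has dimension at least $e+2$. Assume also that any two components are linked by a chain of components in which consecutive members meet in dimension at least $e+1$. Then $\nu_{J,M}:M\to\Phi_J(M)$ is bijective.
\end{satz}
{\it Proof.} We first observe:
\begin{quote}
$(\dagger)$ If $\dim S/J'\ge e+1$ and $r\in M$ vanishes in $\widehat{M_\fq}$ for all closed points $\fq$ of $U\cap V(J')$, then $r=0$.
\end{quote}
Indeed, every $\fa\in\Ass M$ has height at most $e$. By remark \ref{standard} (iv), $\fa$ lies in such a point $\fq$. In particular $\nu_{J,M}$ is injective.

Let $b\in\Phi_J(M)$ and let $Q$ be a minimal prime of $J$. Apply lemma \ref{diagonal} to the image of $b$ in $\Phi_Q(M)$, and put
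\[
r_Q:=(1\otimes\epsilon)(\tilde b)\in\varprojlim M/\fn^jM=M.
\]
For a closed point $\fq$ of $U\cap V(Q)$, take $\fQ$ and $\lambda$ as in the lemma and put
\[
g:=(1\otimes\lambda)(\tilde b)\in\varprojlim M[[s]]/\fQ^jM[[s]]=M[[s]].
\]
Then $g(0)=r_Q$. Since $\lambda$ is $S$-linear and $\lambda(1)=1$, part (i) of the lemma shows that $g$ and the expansion of $b$ at $\fq$ agree in the completion of $M[[s]]_\fQ$. By lemma \ref{constant}, this expansion is $r_Q$. Note that $r_Q$ does not depend on $\fq$.

If $\dim S/(Q+Q')\ge e+1$, then $r_Q=r_{Q'}$ by $(\dagger)$. So all $r_Q$ are equal to one element $r\in M$, and $b=\nu_{J,M}(r)$.\hfill$\square$

\bigskip
For $M=S$ and $e=0$ this is, by remark \ref{standard}, the second vanishing theorem. The form needed in section 3 is the following.

\begin{coro}\label{normal}
Let $(T,\fq)$ be a noetherian local ring and $Q$ an ideal such that the completion of $T/Q$ is a normal domain of dimension $d\ge\codepth T+2$. Then $\nu_{Q,T}$ is bijective.
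\end{coro}
{\it Proof.} Choose a complete flat local $\widehat T$-algebra $T'$ with maximal ideal $\fq T'$ and algebraically closed residue field. Then $\codepth T'=\codepth T$. Also $K^a(T'/QT')=K^a(\widehat{T/Q})\otimes T'$, and this base change preserves dimensions. So $T'/QT'$ is equidimensional of dimension $d$ and satisfies $(S_2)$. By \cite{Ha1} its spectrum is connected in codimension one.

Write $T'$ as a quotient of a complete regular local ring $S$ of dimension $\edim T'$. Then $\pd_ST'=\codepth T$, and theorem \ref{key} applies to $M=T'$. Thus $\varprojlim H^i_\fq(T'/Q^jT')=0$ for $i=0,1$. By faithful flatness $H^i_\fq(T/Q^j)$ embeds into $H^i_\fq(T'/Q^jT')$, and we conclude by remark \ref{standard} (i).\hfill$\square$

\bigskip
We record a by-product, whose interest lies in the ramified case.

\begin{coro}
Let $(S,\fn)$ be as in theorem \ref{key}. Let $P,Q$ be primes with $\dim S/P+\dim S/Q\ge\dim S+2$, and put $n=\dim S/P$. Then $H^i_Q(S/P)=0$ for $i\ge n-1$, and the punctured spectrum of $S/(P+Q)$ is connected.
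\end{coro}
{\it Proof.} Let $M$ be the quotient of $S$ by a maximal regular sequence in $P$. Theorem \ref{key} and remark \ref{standard} give $H^i_Q(M)=0$ for $i\ge n-1$. The same vanishing follows for all modules over the ring $M$, in particular for $S/P$. If the punctured spectrum were disconnected, the Mayer--Vietoris sequence and the Hartshorne--Lichtenbaum theorem would give a surjection $H^{n-1}_Q(S/P)\to H^n_\fn(S/P)\ne0$.\hfill$\square$

\section{Endomorphism Rings}

\begin{definition}
For a proper ideal $I$ of height $h$ in a noetherian local ring $R$, set $H:=H^h_I(R)$ and
\[
\Sigma:=\bigcup_{l\ne h}\Supp H^l_I(R),\qquad Y:=V(I)\setminus\Sigma.
\]
\end{definition}

The set $\Sigma$ is stable under specialization, and condition $(*)$ reads
\[
\depth R_\fp\ge h+2+\codepth R_\fp\quad\hbox{for all }\fp\in\Sigma.
\]
We shall also use the standard inequality
\begin{equation}\label{depth}
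\depth R_{\fp'}\le\depth R_\fp+\height(\fp'/\fp)\qquad(\fp\subseteq\fp').
\end{equation}
Our starting point is the well-known $I$-adic form of the theorem of \cite{HS}.

\begin{lemma}\label{cci}
Let $R$ be a noetherian ring with $H^l_I(R)=0$ for all $l\ne h$. Then the natural map $\varprojlim R/I^j\to\End_R(H^h_I(R))$ is bijective.
\end{lemma}
{\it Proof.} We have $H^h_I(R)[-h]\simeq\mathrm R\Gamma_I(R)$. By Greenlees--May duality \cite{AJL},
\[
\RHom(\mathrm R\Gamma_I(R),\mathrm R\Gamma_I(R))\simeq\RHom(\mathrm R\Gamma_I(R),R)\simeq\varprojlim R/I^j,
\]
and the identity corresponds to $1$.\hfill$\square$

\bigskip
So for $\varphi\in\End_R(H)$ and $\fp\in Y$, the map $\varphi_\fp$ is multiplication by a unique element $b_\fp\in\varprojlim R_\fp/I^jR_\fp$. By uniqueness, the $b_\fp$ are compatible with localization.

\begin{lemma}\label{basic}
Assume $(*)$.

(i) $\grade I=h$ and $\Ass H\subseteq Y$. Every minimal prime of $I$ of height greater than $h$ lies in $\Sigma$.

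(ii) If $\fp\in V(I)$ and $\depth R_\fp\le h+1$, then $R\to\prod_{\fp'\in Y\cap V(\fp)}R_{\fp'}$ is injective.
\end{lemma}
{\it Proof.} (i) Let $g=\grade I\le h$. Every associated prime $\fp$ of $H^g_I(R)\ne0$ has $\depth R_\fp=g$, so it is not in $\Sigma$. This forces $g=h$ and $\Ass H\subseteq Y$. The last statement is Grothendieck's non-vanishing theorem.

(ii) Let $\fa\in\Ass R$ and let $\fp'$ be minimal over $\fa+\fp$. It suffices to show $\fp'\notin\Sigma$. Apply remark \ref{standard} (iv) in a regular local ring of dimension $\edim R_{\fp'}$ that surjects onto $\widehat{R_{\fp'}}$. Since $\dim R_{\fp'}/\fa R_{\fp'}\ge\depth R_{\fp'}$, we get
\[
\height(\fp'/\fp)\le\edim R_{\fp'}-\dim R_{\fp'}/\fa R_{\fp'}\le\codepth R_{\fp'}.
\]
By (\ref{depth}), $\depth R_{\fp'}\le h+1+\codepth R_{\fp'}$. Hence $\fp'\notin\Sigma$.\hfill$\square$

\begin{lemma}\label{onecomp}
Let $(R,\fm,k)$ be complete and assume $(*)$. Let $P\supseteq I$ be a prime of height $h$ and let $A$ be the normalization of $R/P$. Assume that the residue field $k'$ of $A$ is purely inseparable over $k$. Then for every $\varphi\in\End_R(H)$ there is a unique $r\in R$ with $b_\fp=r$ for all $\fp\in Y\cap V(P)$.
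\end{lemma}
{\it Proof.} Uniqueness is lemma \ref{basic} (ii), applied to $P$.

For existence write $A=T/Q$ with $T=R[z_1,\dots,z_n]$. Let $Y'$ be the preimage of $Y$ in $V(Q)=\Spec A$. For $\fq\in Y'$ over $\fp$, let $c_\fq$ be the image of $b_\fp$ in $\varprojlim T_\fq/Q^jT_\fq$. These elements are compatible with localization.

We claim that any compatible family on $Y'$ extends uniquely to a compatible family on $V(Q)$. Let $\fq\in V(Q)\setminus Y'$ lie over $\fp\in\Sigma$. By induction on $\height(\fq/Q)$, we may assume that the family is defined at all primes of $V(Q)$ strictly contained in $\fq$. On a noetherian scheme, germs of a coherent sheaf that are compatible with localization glue to a section, because a germ is determined by its localizations at the associated points. So we have an element of $\Phi_{QT_\fq}(T_\fq)$.

The rings $R/P\subseteq A$ are complete local domains, and the extension is finite. Hence $\dim A_\fq=\height(\fp/P)$. By (\ref{depth}) and $(*)$,
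\[
\dim A_\fq\ge\depth R_\fp-h\ge\codepth R_\fp+2\ge\codepth T_\fq+2.
\]
The last inequality holds because $R_\fp\to T_\fq$ is flat with regular closed fibre. The ring $A_\fq$ is excellent and normal, so corollary \ref{normal} provides a unique $c_\fq$. This proves the claim.

Let $\fn$ be the closed point of $V(Q)$, and let $c$ be the image of $c_\fn$ in $\widehat{T_\fn}$. The Hasse derivatives $\partial^{(\alpha)}$, $\alpha\ne0$, with respect to $z$ act on compatible families. They kill $c_\fq$ for $\fq\in Y'$. By uniqueness they kill $c_\fn$, and hence $c$.

Put $F=\widehat{T_\fn}/\fm\widehat{T_\fn}$. As $k'/k$ is purely inseparable, $F\otimes_kk'=k'[[z-a]]$ for some $a\in k'^{\,n}$. Therefore the only elements of $F$ killed by all $\partial^{(\alpha)}$ are those of $k$. By flatness,
\[
\fm^i\widehat{T_\fn}/\fm^{i+1}\widehat{T_\fn}=\fm^i/\fm^{i+1}\otimes_kF.
\]
Induction on $i$ now shows that $c$ is congruent to an element of $R$ modulo $\fm^i\widehat{T_\fn}$ for every $i$. Since $R$ is complete, $c=r$ for some $r\in R$.

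It follows that $c_\fq=r$ for all $\fq$. Every $\fp\in Y\cap V(P)$ lies under some $\fq\in Y'$, and the maps $\varprojlim R_\fp/I^jR_\fp\to\widehat{R_\fp}\to\widehat{T_\fq}$ are injective. Hence $b_\fp=r$.\hfill$\square$

\begin{satz}\label{main}
Let $R$ be a noetherian complete local ring and $I$ a proper ideal of height $h$ satisfying $(*)$. Let $t$ be the number of connected components of $G(R^{sh},IR^{sh})$.

(i) $\End_R(H)$ is a commutative finite \'etale $R$-algebra of rank $t$. If the residue field is separably closed, it is $R^t$.

(ii) $\Ann_R(H)=0$, and $\mu_H$ is bijective if and only if $t=1$.
\end{satz}
{\it Proof.} Statement (ii) follows from (i).

Suppose first that lemma \ref{onecomp} applies to every vertex $P$ of $G(R,I)$. This is the case if the residue field $k$ is separably closed. The lemma gives $R$-algebra maps $r_P:\End_R(H)\to R$. If $P$ and $P'$ lie in a prime $\fp$ with $\depth R_\fp\le h+1$, then $r_P=r_{P'}$ by lemma \ref{basic} (ii). If $G(R,I)$ has $u$ components, we thus obtain an $R$-algebra map
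\[
\rho:\End_R(H)\to R^u.
\]
It is injective by lemma \ref{basic} (i): an element of its kernel vanishes at all primes in $Y$, hence at all associated primes of $H$.

Let $I_1,\dots,I_u$ be the intersections of the primes in the various components. Let $I_0$ be the intersection of the remaining minimal primes of $I$. We have $V(I_0)\subseteq\Sigma$, so $\grade I_0\ge h+2$. By the definition of the graph, $\grade(I_i+I_j)\ge h+2$ for $i\ne j$. The Mayer--Vietoris sequence gives $H=\bigoplus_{i=1}^uH^h_{I_i}(R)$. Localizing at the vertices shows that $\rho$ maps the $u$ projections to the standard idempotents. So $\rho$ is bijective.

Moreover $u=t$. Indeed, for the normalization $A$ of $R/P$, the ring $A\otimes_RR^{sh}$ is normal and local, hence a domain. So each $PR^{sh}$ is prime. The map $\Spec R^{sh}\to\Spec R$ is surjective and preserves heights and depths. Therefore the two graphs coincide.

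In general, choose a finite Galois extension $k_1/k$ that contains the separable closures of $k$ in the residue fields of the finitely many rings $A$. Let $R_1$ be the finite \'etale local $R$-algebra with residue field $k_1$. Condition $(*)$ passes to $IR_1$, and $R_1^{sh}=R^{sh}$. The normalizations that occur for $R_1$ are the local factors of the rings $A\otimes_RR_1$, and their residue fields are purely inseparable over $k_1$. By the first case,
\[
\End_R(H)\otimes_RR_1=\End_{R_1}(H\otimes_RR_1)\cong R_1^t.
\]
Now (i) follows by faithfully flat descent.\hfill$\square$

\bigskip
The passage to the Matlis dual uses the argument of \cite{HS}. It completes the proof of the theorem in the introduction.

\begin{satz}\label{dual}
In the situation of theorem \ref{main}, the map $\varphi\mapsto D(\varphi)$ is an isomorphism of $R$-algebras $\End_R(H)\to\End_R(D(H))$.
\end{satz}
{\it Proof.} As $h=\grade I$, the modules $(0:_HI^j)=\Ext^h_R(R/I^j,R)$ are finitely generated, hence Matlis reflexive. So
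\[
\Gamma_I(D^2(H))=\bigcup_jD^2(0:_HI^j)=H.
\]
By adjunction, $\End_R(D(H))=\Hom_R(H,D^2(H))=\End_R(H)$. The map reverses products, which is harmless because $\End_R(H)$ is commutative.\hfill$\square$

\begin{coro}\label{regular}
The conclusions of theorems \ref{main} and \ref{dual} hold in each of the following cases:

(i) $R$ is a complete regular local ring and $I$ is any proper ideal.

(ii) $R$ is a complete Cohen--Macaulay local ring, $R_\fp$ is regular for all $\fp\in V(I)\setminus\{\fm\}$, and $\dim R/I\ge\edim R-\dim R+2$.
\end{coro}
{\it Proof.} In both cases $R$ is Cohen--Macaulay. By Mayer--Vietoris, neither $H$ nor the graph changes if we discard the minimal primes of $I$ of height greater than $h$. After doing so, let $\fp\in\Sigma$. If $R_\fp$ is regular, then $\dim R_\fp\ge h+2$ by the Hartshorne--Lichtenbaum theorem, and this is $(*)$ at $\fp$. Otherwise $\fp=\fm$, and $(*)$ is the inequality in (ii).\hfill$\square$

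\bigskip
Case (i) uses corollary \ref{normal} only for regular rings, where \cite{Sch} could be quoted instead. The singular rings require the full strength of theorem \ref{key}.

\section{Sharpness and Schenzel's Conjecture}

\begin{lemma}\label{formal}
If $\Sigma\subseteq\{\fm\}$ and $\depth R\ge h+2$, then $\End_R(H)\cong\Phi_I(R)$ as $R$-algebras.
\end{lemma}
{\it Proof.} As in lemma \ref{basic} (i), $\grade I=h$. The spectral sequence $H^p_\fm(H^q_I(R))\Rightarrow H^{p+q}_\fm(R)$ then gives $H^0_\fm(H)=H^1_\fm(H)=0$. So $H=\Gamma(U,H)$, and $\End_R(H)$ is the endomorphism ring of the sheaf $H|_U$. Apply lemma \ref{cci} on the affine open subsets of $U$.\hfill$\square$

\bigskip
For $h=e=1$ the next example is Hartshorne's \cite{Ha2}, and its endomorphism ring was computed in \cite{S1}. For determinantal rings compare also \cite{S4}.

\begin{satz}
For all $h,e\ge1$ there are a complete normal Cohen--Macaulay domain $R$ of codepth $e$ and a prime $I$ of height $h$ such that $R/I$ is regular,
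\[
\Sigma=\{\fm\},\qquad\edim R+h+1=2\depth R,
\]
and $\End_R(H)$ is not finite over $R$.
\end{satz}
{\it Proof.} Over any field $k$ take
\[
R=k[[x_0,\dots,x_e,y_0,\dots,y_e,z_2,\dots,z_h]]/(x_iy_j-x_jy_i),\qquad I=(y,z).
\]
This is a normal Cohen--Macaulay domain with $\dim R=e+h+1$ and $\edim R=2e+h+1$, and $R/I=k[[x]]$. The open sets $x_i\ne0$ cover $U\cap V(I)$. On the $i$-th one, $I$ is generated by the $h$ elements $y_i,z_2,\dots,z_h$. So $\Sigma\subseteq\{\fm\}$.

The fractions $y_i/x_i$ glue to an element of $\Phi_I(R)=\End_R(H)$. It is not integral over $R$, because $R$ is normal and $y_0\notin x_0R$. Lemma \ref{cci} now shows $\Sigma\ne\emptyset$.\hfill$\square$

\bigskip
To destroy the noetherian property we use a line bundle of degree zero and infinite order, in the spirit of Zariski's example \cite{Za}.

\begin{lemma}\label{curve}
There are a smooth sextic surface $X\subset\bP^3_\bC$ and a smooth connected curve $C\subset X$ of degree $9$ and genus $10$ whose normal bundle $\mathcal N$ in $X$ has degree $0$ and infinite order.
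\end{lemma}
{\it Proof.} Let $Z=\bP^1\times\bP^1\subset\bP^3$ be a smooth quadric and put $L=\cO_Z(-1,2)$. A smooth curve $C\in|\cO_Z(3,6)|$ has degree $9$ and genus $10$, and $\deg L|_C=0$.

We claim that $L|_C$ has infinite order for very general $C$. For each $j\ge1$, the triviality of $L^j|_C$ is a closed condition on smooth $C$. So it suffices to show that it does not hold for all of them. The non-integral members of $|\cO_Z(3,6)|$ form loci of codimension $a(6-b)+b(3-a)\ge3$, where $(a,b)$ is the bidegree of a proper subcurve. A general pencil therefore has only integral members, and $36$ distinct base points. Blow these up to obtain a fibration $\tilde Z\to\bP^1$. If $L^j$ were trivial on all smooth fibres, its class on $\tilde Z$ would be a multiple of the fibre class. It has degree $0$ on the exceptional curves, which are sections, so this multiple would be zero. This is absurd, and the claim follows.

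Fix such a curve $C$. The exact sequence
\[
0\to\cO_{\bP^3}(4)\to\mathcal I_C(6)\to\cO_Z(3,0)\to0
\]
shows that $\mathcal I_C(6)$ is globally generated. A general sextic $X\supset C$ is smooth off $C$ by Bertini's theorem. It is smooth along $C$ because a general section of the globally generated rank two bundle $(\mathcal I_C/\mathcal I_C^2)(6)$ on the curve $C$ has no zero. By adjunction,
\[
\mathcal N=\omega_C\otimes\omega_X^{-1}=\cO_Z(1,4)|_C\otimes\cO_Z(-2,-2)|_C=L|_C,
\]
as required.\hfill$\square$

\begin{satz}
There are a three-dimensional isolated hypersurface singularity $R=\bC[[x_0,\dots,x_3]]/(f)$ and an ideal $I$ of height one such that $\End_R(H^1_I(R))$ is not noetherian. For every $h\ge1$ there is such an example with $I$ of height $h$ in a complete normal hypersurface ring. In all these examples $\Sigma=\{\fm\}$ and $\edim R+h+1=2\depth R$.
\end{satz}
{\it Proof.} Let $f$ define the surface $X$ of lemma \ref{curve}, and let $I$ be generated by the homogeneous ideal of $C$. On $U$ the ideal $I$ is locally principal. So lemma \ref{formal} gives $\End_R(H)=\Phi_I(R)=:B$.

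For the thickenings $jC\subset X$ we have exact sequences
\[
0\to\mathcal N^{-j}(n)\to\cO_{(j+1)C}(n)\to\cO_{jC}(n)\to0.
\]
They show that $H^0(\cO_{jC}(n))=0$ for $n<0$. Hence the graded module $\bigoplus_nH^0(\cO_{jC}(n))$ is finitely generated. By flat base change, its completion $\prod_{n\ge0}H^0(\cO_{jC}(n))$ is $\Gamma(U,R/I^j)$. Therefore
\[
B=\prod_{n\ge0}B_n,\qquad B_n=\varprojlim_jH^0(\cO_{jC}(n)),
\]
with the multiplication of formal series.

Since $H^0(\mathcal N^{-j})=0$ for $j\ge1$, we have $B_0=\bC$. On the other hand $\mathcal N^{-j}(3)$ has degree $27>2\cdot10-2$, so it has $h^1=0$ and $h^0=18$. The transition maps defining $B_3$ are thus surjective with nonzero kernels, and $\dim_\bC B_3=\infty$. The ideal $\prod_{n\ge3}B_n$ has the quotient $B_3$, on which $B$ acts through $B_0=\bC$. So this ideal is not finitely generated.

For $h>1$ take $R[[z_2,\dots,z_h]]$ and the ideal $(I,z)$. By lemma \ref{formal} the endomorphism ring is $B[[z]]$, which has $B$ as a quotient. The embedding dimension is $h+3$ and the depth is $h+2$. Finally $\Sigma\ne\emptyset$ by lemma \ref{cci}.\hfill$\square$

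\begin{question}
Let $R$ be a complete Gorenstein local ring with rational singularities. Is $\End_R(H^h_I(R))$ noetherian for every ideal $I$ of height $h$?
\end{question}

\end{document}
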